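\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ap}{\mathcal{A}^+_\eps}
\newcommand{\eYrig}{Y^{\mathrm{rig}}_\eps}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\weaklystar}{\overset{*}{\rightharpoonup}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\par\medskip\textit{#1}}
\DeclareMathOperator{\SO}{SO}
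\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Fiber-reinforced materials without interpenetration]{Asymptotic analysis of fiber-reinforced materials without interpenetration:\\ Packing and jamming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the macroscopic deformations that an elastic body with parallel, long, rigid fibers can attain when matter may not interpenetrate. If interpenetration is allowed, the only constraint is known to be that lines in the fiber direction move rigidly. We prove that orientation-preserving, injective deformations obey exactly one further constraint in the limit, apart from injectivity: the Jacobian is at least the fiber volume fraction divided by the optimal planar packing density of the fiber cross-section. These conditions characterize the uniform limits in $W^{1,p}$, $p>3$. Lipschitz maps that satisfy the bound strictly are attained with uniformly bounded strains. An incompressible matrix never locks: every injective, volume-preserving Lipschitz map that moves the fiber lines rigidly is attained by exactly volume-preserving deformations. The construction rests on lattices of parallelograms that follow any affine path of planar deformations at the largest possible density and without collisions. Finally, we show that circular fibers jam at the threshold, where bounded energy forces the gradient of the fiber direction to vanish.
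\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Soft solids are often reinforced with long fibers that are much stiffer than the surrounding matrix. At large strains, such fibers do more than change the elastic moduli, because they make certain deformations impossible. The first task of a homogenization theory for these composites is therefore kinematic: one has to find out which macroscopic deformations remain available.

The homogenization of stiff fibers is known to produce second-gradient and nonlocal effects, see e.g.~\cite{Jar13,PaS16,PiS97}. In finite elasticity, the restrictions caused by reinforcements of positive volume fraction are studied under the name of asymptotic rigidity. Christowiak \& Kreisbeck \cite{ChK17,ChK20} treated layers. Engl, Kreisbeck \& Ritorto \cite{EKR22} treated parallel rigid fibers and proved, for a body whose cross-section is a bi-Lipschitz disk, that a Sobolev map is an effective deformation if and only if it moves each line in the fiber direction rigidly. Their model allows the fibers to pass through each other and the matrix to reverse its orientation. Accordingly, even the map that collapses the body onto a segment is attainable. Orientation preservation and non-interpenetration were later incorporated by D\"ull, Engl \& Kreisbeck \cite{DEK24} for planar checkerboards, whose stiff tiles are joined at their corners and whose effective deformations are affine.

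In this paper, we solve the characterization problem for rigid fibers under these two physical requirements, and we also treat an incompressible matrix. The fibers are not attached to one another, so they can rearrange on the microscale. It turns out that they can do so as efficiently as discrete geometry permits.
\medskip

Let $\Omega=\omega\times(0,L)$ with a bounded Lipschitz domain $\omega\subset\R^2$ and $L>0$. The shape of the fibers is given by a \emph{star body}, that is, a set
\[
K=\{re: e\in\R^2,\ |e|=1,\ 0\le r\le r_K(e)\}
\]
with a positive continuous function $r_K$. Up to translation, every convex body is of this form. A \emph{motion} is an orientation-preserving isometry, a \emph{copy} of a set is its image under a motion, and a \emph{packing} is a family of sets with pairwise disjoint interiors. Fix $\alpha\in(0,\frac12)$, and for $\eps>0$ and $k\in\Z^2$ let $\iota_\eps^k$ be a planar motion with
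\begin{equation}\label{cells}
\iota_\eps^k(K)\subset k+[\alpha,1-\alpha]^2 .
\end{equation}
The fibers occupy the part of $\Omega$ that lies in
\[
\eYrig=\bigcup_{k\in\Z^2}\eps\,\iota_\eps^k(K)\times\R .
\]
This is the geometry of \cite{EKR22} with congruent cross-sections. Their positions and orientations in the cells $\eps(k+[0,1]^2)$ are arbitrary, and their volume fraction is $|K|$.

Throughout, $3<p<\infty$. The admissible deformations form the set $\Ap$ of all $u\in W^{1,p}(\Omega;\R^3)$ such that $\nabla u\in\SO(3)$ a.e.~in $\eYrig\cap\Omega$ and
\begin{equation}\label{CN}
\det\nabla u>0\ \text{ a.e.~in }\Omega,\qquad \int_\Omega\det\nabla u\dd x\le|u(\Omega)| .
\end{equation}
The last inequality is the condition of Ciarlet \& Ne\v{c}as \cite{CiN87}. By the area formula, it says that almost every point has at most one preimage.

We call a map \emph{ruled} if it has the form
\begin{equation}\label{ruled}
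u(x)=d(x')+x_3\Sigma(x')\quad\text{with }|\Sigma|=1,\qquad x=(x',x_3).
\end{equation}
If $n_K(r)$ is the largest number of copies of $K$ that can be packed into a square of side $r$, we set
\begin{equation}\label{JK}
J_K:=\lim_{r\to\infty}\frac{r^2}{n_K(r)}=\frac{|K|}{\delta(K)},
\end{equation}
where $\delta(K)$ is the packing density of $K$. For a disk, Thue's theorem gives $J_K=\frac{2\sqrt3}{\pi}|K|$. For a centrally symmetric convex body, $J_K$ is the least area of a circumscribed hexagon \cite{Fej53}.

\begin{theorem}[Characterization of limit deformations]\label{theo:main}
For $u\in W^{1,p}(\Omega;\R^3)$, the following are equivalent:
\begin{itemize}
\item[$(a)$] there are $u_\eps\in\Ap$ with $u_\eps\to u$ uniformly in $\Omega$;
\item[$(b)$] $u$ is ruled and injective in $\Omega$, and
\begin{equation}\label{bound}
\det\nabla u\ge\frac{|K|}{\delta(K)}\quad\text{a.e.~in }\Omega .
\end{equation}
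\end{itemize}
In particular, every weak $W^{1,p}$-limit of maps $u_\eps\in\Ap$ satisfies $(b)$.

If $u$ satisfies $(b)$, is Lipschitz, and $\essinf\det\nabla u>J_K$, then the maps in $(a)$ can be chosen injective on $\overline\Omega$ and such that
\begin{equation}\label{strains}
\sup_\eps\big(\norm{\nabla u_\eps}_{L^\infty(\Omega)}+\norm{(\nabla u_\eps)^{-1}}_{L^\infty(\Omega)}\big)<\infty .
\end{equation}
In this case, $u_\eps\weaklystar u$ in $W^{1,\infty}(\Omega;\R^3)$.
\end{theorem}

Rubber-like matrix materials are usually modeled as incompressible. A necessary condition for a ruled map to preserve volume is given in \cite[Lemma~5.1]{EKR22}, but the approximating sequences constructed there do not preserve volume in general. The next result shows that exact incompressibility on the microscale creates no hidden constraint.

\begin{theorem}[Incompressible composites]\label{theo:incompressible}
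A map $u\in W^{1,\infty}(\Omega;\R^3)$ is the weak $W^{1,p}$-limit of maps $u_\eps\in\Ap$ with $\det\nabla u_\eps=1$ a.e.~if and only if $u$ is ruled and injective in $\Omega$ and $\det\nabla u=1$ a.e. In this case, the $u_\eps$ can in addition be chosen injective on $\overline\Omega$ and such that \eqref{strains} holds.
\end{theorem}

We comment on these statements and on their relation to earlier work.
\begin{itemize}
\item[(i)] Counting volume only gives $\det\nabla u\ge|K|$. The sharp bound \eqref{bound} depends on the shape of the fibers, which leaves no trace in \cite[Theorem~1.1]{EKR22}. It does not depend on their initial arrangement. It is also local, and it does not restrict shear, splay or twist, although each fiber must avoid all others along its whole length.
\medskip

\item[(ii)] Let $W:\R^{3\times3}\to[0,\infty]$ be continuous, finite exactly where $\det F>0$, and such that $W(F)\ge c|F|^p-C$ with $c>0$. Put
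\begin{equation}\label{energy}
E_\eps(u)=\int_{\Omega\setminus\eYrig}W(\nabla u)\dd x\quad\text{for }u\in\Ap,
\end{equation}
and $E_\eps=\infty$ otherwise. By Theorem~\ref{theo:main}, the lower $\Gamma$-limit of $E_\eps$ in $L^1$ is infinite unless $(b)$ holds, and the upper $\Gamma$-limit is finite at each Lipschitz map that satisfies $(b)$ with $\essinf\det\nabla u>J_K$. This needs no upper growth condition on $W$, such as the one used for relaxation under determinant constraints in \cite{CoD15}. Likewise, Theorem~\ref{theo:incompressible} shows that there is no finite volume-preserving ruled strain at which an incompressible composite locks.
\medskip

\item[(iii)] Infinite circular cylinders cannot be packed more densely than disks \cite{BeK90}. Dense packings of non-parallel cylinders are constructed in \cite{Eli23,IsL19}, and the frustration of twisted bundles is reviewed in \cite{Gra15}. In our problem, the bundle has to follow an arbitrary prescribed family of lines, and the matrix must be carried along by a homeomorphism.
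\medskip

\item[(iv)] We do not identify the effective energy. Also, for maps with $\essinf\det\nabla u>J_K$ that are not Lipschitz, we prove uniform convergence only, without a bound in $W^{1,p}$.
\end{itemize}

The necessity of \eqref{bound} comes from cutting the deformed body with a plane. For the sufficiency, the construction of \cite{EKR22} is not suitable. It places each fiber essentially where $u$ sends it, so that neighbors may overlap even if $\det\nabla u=1$. Instead, we read the height in a thin tube as time. The fibers then become planar bodies in free flight, which have to follow a given flow without colliding. The key observation, Lemma~\ref{lem:tiles}, is that every affine path of $2\times 2$ matrices with positive determinant can be followed by a lattice of parallelograms that tile the plane at the moment of greatest compression and never overlap. We fill these parallelograms with nearly optimal packings of $K$. The matrix is put in place at one height by a planar extension lemma, and it is then transported by the flow of a Lipschitz vector field.

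The strict inequality in the last part of Theorem~\ref{theo:main} cannot be dropped. At the threshold, sequences of bounded energy exhibit a second kind of asymptotic rigidity.

\begin{theorem}[Jamming of circular fibers]\label{theo:jamming}
Let $K$ be a disk, and let $u_\eps\in\Ap$ with $u_\eps\weakly u=d+x_3\Sigma$ in $W^{1,p}(\Omega;\R^3)$. Then, for a.e.~$x'\in\omega$ and every $x_3\in(0,L)$,
\[
\det\nabla u(x)=J_K\quad\Longrightarrow\quad \partial_3\big(\nabla u^T\nabla u\big)(x)=0 .
\]
In particular, $\nabla'\Sigma=0$ a.e.~in $\{x\in\Omega:\det\nabla u(x)=J_K\}$.
\end{theorem}

Section~\ref{sec:tools} fixes the notation and provides tools for packings and injective maps. The necessity and sufficiency parts of Theorems~\ref{theo:main} and~\ref{theo:incompressible} are proved in Sections~\ref{sec:necessity} and~\ref{sec:sufficiency}, respectively. Section~\ref{sec:examples} contains examples and an application to bodies under high pressure. Theorem~\ref{theo:jamming} is the subject of Section~\ref{sec:jamming}.

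\section{Preliminaries and tools}\label{sec:tools}

\subsection{Notation}
For $a\in\R^3$ we write $a=(a',a_3)$, and $\nabla'=(\partial_1|\partial_2)$. In the plane, $\nabla^\perp=(-\partial_2,\partial_1)$. Matrices carry the Frobenius norm, and $\sym A$ and $\adj A$ are the symmetric part and the adjugate of $A$. Open balls are denoted by $B(x,r)$, and $\D$ is the open unit disk. A map $h$ is $\Lambda$-bi-Lipschitz if $\Lambda^{-1}|x-y|\le|h(x)-h(y)|\le\Lambda|x-y|$. A star body is smooth if its radial function is smooth. For every star body $K$ and $\lambda>1$, the compact set $K$ lies in $\inn(\lambda K)$, and smooth star bodies can be inserted between the two.

Maps in $W^{1,p}(\Omega;\R^3)$ are identified with their continuous representatives on $\overline\Omega$; weak convergence in this space implies uniform convergence. If such a map is ruled, then $d,\Sigma\in W^{1,p}(\omega;\R^3)$, as one sees from two horizontal slices. Hence $d$ and $\Sigma$ are classically differentiable at a.e.~$x'$, and there $\det\nabla u(x',\cdot)$ is a polynomial. Thus a bound $\det\nabla u\ge c$ that holds a.e.~in $\Omega$ holds for a.e.~$x'$ and \emph{all} $x_3$. The parameter $\eps$ runs through an arbitrary null sequence, and the value of $C$ may change between occurrences.

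\subsection{Tools for packings and injective maps}
Since $n_K(R)\ge\lfloor R/r\rfloor^2n_K(r)$, the limit in \eqref{JK} exists and equals $\inf_r r^2/n_K(r)$. Together with \eqref{cells}, this gives
\begin{equation}\label{JK1}
J_{\lambda K}=\lambda^2J_K\qquad\text{and}\qquad J_K\le(1-2\alpha)^2<1 .
\end{equation}

\begin{lemma}[Counting copies]\label{lem:count}
As $\eps\to0$, a packing of copies of $\eps K$ in a fixed compact set $E\subset\R^2$ has at most $(|E|+o(1))/(\eps^2J_K)$ members. A bounded open set $E$ contains such packings with at least $(|E|-o(1))/(\eps^2J_K)$ members.
\end{lemma}

\begin{proof}
Use a square grid of mesh $\sqrt\eps$. A compact set $E$ meets $(|E|+o(1))/\eps$ squares, and each copy in $E$ lies in one of these squares after enlarging it by $C\eps$. An open set $E$ contains $(|E|-o(1))/\eps$ squares. Now apply \eqref{JK} in each square.
\end{proof}

We will use three standard facts. First, by Brouwer's theorem, a continuous map $F:\overline{B(0,r)}\to\R^n$ on a ball in $\R^n$ satisfies
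\begin{equation}\label{brouwer}
|F-\id|\le\eta r\quad\Longrightarrow\quad F\big(\overline{B(0,r)}\big)\supset\overline{B(0,(1-\eta)r)} .
\end{equation}
Second, let $v\in W^{1,p}(\Omega;\R^3)$ and let $U\Subset\Omega$ be open with $|\partial U|=0$. Then $|v(\partial U)|=0$ and
\begin{equation}\label{degree}
\deg(v,U,y)=\sum_{x\in U,\ v(x)=y}\sgn\det\nabla v(x)\quad\text{for a.e.~}y,
\end{equation}
see \cite[Chapter~5]{FoG95}. Third, an injective $\Lambda$-Lipschitz map $v:U\to\R^3$ on a domain $U\subset\R^3$ with $\det\nabla v\ge c>0$ a.e.~has bounded length distortion \cite{MaV88}. Its inverse is therefore locally $C$-Lipschitz with $C=C(\Lambda,c)$, and lifting segments gives
\begin{equation}\label{BLD}
|v(x)-v(\tilde x)|\ge C^{-1}\min\{|x-\tilde x|,\dist(x,\partial U)\}\quad\text{for }x,\tilde x\in U .
\end{equation}

The following two results from geometric topology are needed only in Proposition~\ref{prop:sobolev}. The first is due to Moise \cite[Section~36]{Moi77}. The second is Sullivan's Lipschitz version of the deformation theorem of Edwards and Kirby, see \cite[Section~3]{TuV81} and also \cite{Luu88}.

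\begin{lemma}[Approximation and deformation of embeddings]\label{lem:topology}
\leavevmode
\begin{itemize}
\item[$i)$] Every injective continuous map from an open subset of $\R^3$ to $\R^3$ is a uniform limit of piecewise linear, hence locally bi-Lipschitz, embeddings.
\item[$ii)$] Let $Z\subset\R^3$ be a bounded open circular cylinder, $Z_0\subset Z$ compact and $\eta>0$. There is $\gamma>0$ such that for each locally bi-Lipschitz embedding $h:Z\to\R^3$ with $\sup|h-\id|<\gamma$ there exists a locally bi-Lipschitz embedding $\tilde h:Z\to\R^3$ with $\sup|\tilde h-\id|<\eta/2$ that equals $\id$ on $Z_0$ and $h$ outside a compact subset of $Z$.
\end{itemize}
\end{lemma}

In $ii)$ we may assume $\gamma<\eta/2$. The Jordan--Brouwer theorem gives $\tilde h(Z)=h(Z)$. Hence $\Psi=h^{-1}\circ\tilde h$ is a compactly supported, locally bi-Lipschitz homeomorphism of $Z$ with
\begin{equation}\label{Psi}
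|\Psi-\id|<\eta\ \text{ on }Z\qquad\text{and}\qquad h\circ\Psi=\id\ \text{ on }Z_0 .
\end{equation}

The next lemma makes room at the boundary without changing the values of the Jacobian. For $s>0$, let $\Omega_s=(\omega+B(0,s))\times(-s,L+s)$.

\begin{lemma}[Enlarging the domain]\label{lem:room}
Let $u\in W^{1,p}(\Omega;\R^3)$ be ruled and injective in $\Omega$. For small $s>0$ there are ruled, injective, uniformly continuous maps $u^s\in W^{1,p}(\Omega_s;\R^3)$ such that $u^s\to u$ uniformly in $\Omega$ as $s\to0$, and the essential range of $\det\nabla u^s$ is contained in that of $\det\nabla u$. If $u$ is Lipschitz, then the $u^s$ are uniformly Lipschitz.
\end{lemma}

\begin{proof}
Call a vector field $X$ inward if, for some $c>0$, $B(x'+tX(x'),ct)\subset\omega$ for all $x'\in\overline\omega$ and $0<t<c$. This property survives uniformly small changes of $X$, as well as bounded changes with compact support in $\omega$. As $\omega$ is Lipschitz, a partition of unity yields an inward field $X_0\in C_c^\infty(\R^2;\R^2)$. By the divergence theorem, $\int_\omega\Div X_0<0$.

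Choose $\zeta\in C_c^\infty(\omega;[0,1])$ and $\tilde\zeta\in C_c^\infty(\R^2;[0,1])$ such that $\zeta+\tilde\zeta=1$ near $\overline\omega$ and $|\supp\tilde\zeta|$ is small. Then $\kappa=\int\zeta\Div X_0/\int\zeta$ is close to the mean of $\Div X_0$ over $\omega$, hence negative. Let $w=\Div X_0-\kappa$. Since $\zeta w$ has mean zero, $\zeta w=\Div X_1$ for some $X_1\in C_c^\infty(\omega;\R^2)$. The gradient $X_2$ of the Newtonian potential of $\tilde\zeta w$ satisfies $\Div X_2=\tilde\zeta w$ and $|X_2|\le C|\supp\tilde\zeta|^{1/2}$. Therefore $X=2|\kappa|^{-1}(X_0-X_1-X_2)$ is smooth and inward, with $\Div X=-2$ near $\overline\omega$.

Let $\chi_t$ be the flow of $X$ and $T_t(x)=\big(\chi_t(x'),\frac L2+e^{-t}(x_3-\frac L2)\big)$. For $t=Cs$ with $C$ large and $s$ small, we have $T_t(\Omega_s)\subset\Omega$ and $\det\nabla T_t=e^{-3t}$ on $\Omega_s$. The maps $u^s=e^t\,u\circ T_t$ have all the stated properties.
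\end{proof}

\subsection{A planar extension lemma}
We now show that finitely many rigid bodies in the plane can be sent to prescribed places, with prescribed boundary values and Jacobian. Step~1 of the proof adapts the method of Tukia \cite{Tuk81}, and Step~3 uses Moser's flow \cite{Mos65}. Some interior regularity is needed for the latter, since a density that is merely bounded above and below need not be the Jacobian of a bi-Lipschitz map \cite{BuK98,McM98}.

\begin{lemma}[Placing rigid bodies]\label{lem:planar}
Let $Q\subset\R^2$ be a closed rectangle, $D$ a star body, $\lambda>1$, $\Lambda\ge1$ and $m\in\N$. There is a constant $C$, depending only on these data, with the following property. Let $h:Q\to\R^2$ be orientation-preserving and $\Lambda$-bi-Lipschitz. Let $\iota_k,\jmath_k$, $k=1,\dots,m$, be motions such that the sets $\iota_k(\lambda D)$ form a packing in $Q$ and the sets $\jmath_k(\lambda D)$ form a packing in $h(Q)$. Then there is an orientation-preserving $C$-bi-Lipschitz map $g$ of $Q$ onto $h(Q)$ with
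\[
g=h\ \text{ on }\partial Q\qquad\text{and}\qquad g\circ\iota_k=\jmath_k\ \text{ on }D\text{ for all }k .
\]
If $f:Q\to[\Lambda^{-1},\Lambda]$ is $\Lambda$-Lipschitz, equals $1$ on each $\iota_k(\lambda D)$, and $\int_Qf=|h(Q)|$, then one can also achieve $\det\nabla g=f$ a.e.
\end{lemma}

\begin{proof}
Write $\varrho=\dist(\cdot,\partial Q)$.

\step{Step 1: Smoothing in the interior.}
The Douady--Earle extension \cite{DoE86} assigns to each orientation-preserving homeomorphism $q$ of $\partial\D$ a homeomorphism $E(q)$ of $\overline\D$ that extends $q$ and is a diffeomorphism of $\D$. It commutes with pre- and postcomposition by conformal automorphisms of $\D$, and it is continuous from the uniform topology to $C^\infty(\D)$. Let $F_1:\D\to\inn Q$ and $F_2:\D\to\inn h(Q)$ be conformal, extended to homeomorphisms of the closures, and set
\[
q=F_2^{-1}\circ h\circ F_1,\qquad G=F_2\circ E(q|_{\partial\D})\circ F_1^{-1}.
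\]
Then $G=h$ on $\partial Q$, and $G$ does not depend on the choice of $F_1,F_2$. To estimate $G$ at $x\in\inn Q$, choose $F_1(0)=x$ and $F_2(0)=h(x)$. Then $q$ belongs to the compact family of $\Lambda^2$-quasiconformal self-maps of $\overline\D$ that fix $0$. Since $\dist(h(x),\partial h(Q))$ is comparable to $\varrho(x)$, Koebe's theorems show that the maps $(F_i-F_i(0))/\varrho(x)$ lie in a compact family of univalent functions. Consequently,
\begin{equation}\label{whitney}
|(\nabla G)^{-1}|\le C,\qquad|\nabla^jG|\le C_j\,\varrho^{1-j}\quad\text{in }\inn Q\text{ for all }j\ge1 .
\end{equation}
Integrating along segments in $Q$ and along their images under $h$, we see that $G$ is $C$-bi-Lipschitz.

\step{Step 2: Moving the bodies.}
Fix smooth star bodies with $D\subset\inn D_1$, $D_1\subset\inn D_2$ and $D_2\subset\inn(\lambda D)$. Let $\mathcal E$ be the space of $m$-tuples of smooth orientation-preserving embeddings $D_2\to\inn Q$ with disjoint images, with the $C^\infty$-topology. The tuples $(\iota_k)_k$ and $(G^{-1}\circ\jmath_k)_k$ are uniformly bi-Lipschitz, and their images keep a fixed distance from each other and from $\partial Q$. By \eqref{whitney}, their derivatives of each order are uniformly bounded. So they lie in a compact set $\mathcal E_0\subset\mathcal E$ that depends only on the data.

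By the disk theorem \cite[Section~8.3]{Hir76}, any two elements of $\mathcal E$ differ by a compactly supported diffeomorphism of $\inn Q$. Moreover, let $\zeta\in C_c^\infty(\inn D_2)$ equal $1$ on $D_1$. If $(\tilde\varphi_k)_k$ is close to $(\varphi_k)_k\in\mathcal E$, then $\id+\sum_k(\zeta\,(\tilde\varphi_k-\varphi_k))\circ\varphi_k^{-1}$ is a diffeomorphism that is $C^2$-close to the identity and carries $\varphi_k|_{D_1}$ to $\tilde\varphi_k|_{D_1}$. Covering $\mathcal E_0$ by finitely many such neighborhoods, we find a compactly supported diffeomorphism $\psi$ of $\inn Q$ with $\psi\circ\iota_k=G^{-1}\circ\jmath_k$ on $D_1$ and $\norm{\psi}_{C^2}+\norm{\psi^{-1}}_{C^1}\le C$. The map $G_1=G\circ\psi$ proves the first assertion.

\step{Step 3: Correcting the Jacobian.}
Let $J=\det\nabla G_1$ and $w=f-J$, extended by zero outside $Q$. Then $\int w=0$ and $w=0$ on each $\iota_k(D_1)$. Moreover, $|w|\le C$ and $|\nabla J|+|\nabla w|\le C/\varrho$ in $\inn Q$. Fix $\vartheta\in C_c^\infty(\inn Q)$ with integral one. Bogovski\u{\i}'s field \cite[Section~III.3]{Gal11}
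\[
X(x)=\int_{\R^2}w(x-\xi)\,\mathsf k(x,\xi)\dd\xi,\qquad
\mathsf k(x,\xi)=\frac{\xi}{|\xi|^2}\int_0^\infty\vartheta\Big(x+r\frac{\xi}{|\xi|}\Big)(|\xi|+r)\dd r,
\]
solves $\Div X=w$. For $x,x-\xi\in Q$ we have $|\mathsf k|+|\nabla_x\mathsf k|\le C|\xi|^{-1}$ and $|\nabla_\xi\mathsf k|\le C|\xi|^{-2}$. If in addition $\mathsf k(x,\xi)\ne0$, then $x$ lies on a segment from $x-\xi$ to $\supp\vartheta$, and the concavity of $\varrho$ yields $|\xi|\le C\varrho(x)$. Hence $|X|\le C\varrho$.

To bound $\nabla X(x_0)$, put $\varrho_0=\varrho(x_0)$ and split $w=w_1+w_2$ by a cut-off, with $\supp w_1\subset B(x_0,\varrho_0/2)$, $|\nabla w_1|\le C/\varrho_0$, and $w_2=0$ on $B(x_0,\varrho_0/4)$. For $w_1$ we differentiate the above formula. For $w_2$ we first substitute $y=x-\xi$, so that only the kernel is differentiated. This gives
\[
|\nabla X(x_0)|\le\frac C{\varrho_0}\int_{|\xi|\le\varrho_0}\frac{\mathrm d\xi}{|\xi|}+C\int_{\varrho_0/4\le|\xi|\le C\varrho_0}\frac{\mathrm d\xi}{|\xi|^2}\le C .
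\]
On $\iota_k(D_1)$, the field $X$ is divergence-free, so $X=\nabla^\perp\phi_k$ there with $\norm{\phi_k}_{W^{2,\infty}}\le C$. Subtract $\nabla^\perp(\zeta_k\phi_k)$, where $\zeta_k$ is a cut-off between $\iota_k(D)$ and $\iota_k(D_1)$. This preserves the divergence and the bounds, and makes $X$ vanish on each $\iota_k(D)$.

For $\tau\in[0,1]$, let $f_\tau=(1-\tau)f+\tau J$ and $V_\tau=X/f_\tau$. As $|X||\nabla f_\tau|\le C$, these fields are uniformly Lipschitz. Their flow $\Phi_\tau$ is thus $C$-bi-Lipschitz, and it fixes all points of $\partial Q$ and of the sets $\iota_k(D)$. From $\partial_\tau f_\tau+\Div(f_\tau V_\tau)=0$ we obtain $(J\circ\Phi_1)\det\nabla\Phi_1=f$ a.e. Hence $g=G_1\circ\Phi_1$ is as required.
\end{proof}

\section{Proof of necessity}\label{sec:necessity}

By Reshetnyak's theorem \cite{Res67}, a map in $\Ap$ is a motion on each fiber whose cell lies in $\omega$. The images of these fibers have disjoint interiors because of \eqref{CN}. The argument below uses no bound on the gradients.

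\begin{proposition}\label{prop:necessity}
If $u_\eps\in\Ap$ converge uniformly to $u\in W^{1,p}(\Omega;\R^3)$, then $u$ is ruled and injective in $\Omega$, and $\det\nabla u\ge J_K$ a.e.
\end{proposition}

\begin{proof}
\textit{Step 1: $u$ is ruled.}
Every $x'\in\omega$ is a limit of points $x_\eps'$ in fiber cross-sections. The curves $u_\eps(x_\eps',\cdot)$ are affine with unit speed, and so is their limit $u(x',\cdot)$. For weak limits, this is \cite[Proposition~3.2]{EKR22}.

\step{Step 2: The packing bound.}
Let $d$ and $\Sigma$ be differentiable at $x_0'$, and let $x_0=(x_0',t_0)\in\Omega$. After a motion of the target, we may assume
\begin{equation}\label{normalize}
u(x_0)=0,\qquad\Sigma(x_0')=e_3 .
\end{equation}
Then $\det\nabla u(x_0)=\det A$ with $A=\nabla'u'(x_0)\in\R^{2\times2}$. We claim that $|\det A|\ge J_K$.

Fix $\lambda>1$ and a small $\eta>0$, and let $C_0=|\nabla u(x_0)|+1$. Choose $\rho>0$ such that $4C_0\rho<\min\{t_0,L-t_0\}$, $B(x_0',\rho)\Subset\omega$, and
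\[
|u'(x',t_0)-A(x'-x_0')|<\eta\rho,\qquad|u_3(x',t_0)|<C_0\rho,\qquad|\Sigma(x')-e_3|<\eta
\]
whenever $|x'-x_0'|\le\rho$. For small $\eps$, the same inequalities hold with $u_\eps$ in place of $u$ and $(u_\eps(\cdot,L)-u_\eps(\cdot,0))/L$ in place of $\Sigma$.

Consider the $(\pi\rho^2+o(1))\eps^{-2}$ fibers whose cells lie in $B(x_0',\rho)$. For $x'$ in the cross-section of such a fiber, the segment $u_\eps(\{x'\}\times(0,L))$ meets the plane $\R^2\times\{0\}$ in exactly one point. This point lies in
\[
E=A\overline{B(0,\rho)}+\overline{B(0,C\eta\rho)},
\]
with $C$ independent of $\eta$ and $\rho$. On each cross-section it depends affinely on $x'$, with a linear part at distance at most $C\eta$ from $\SO(2)$. Since $\lambda^{-1}K\subset\inn K$, the planar section of each deformed fiber contains a copy of $\eps\lambda^{-1}K$, provided that $\eta$ is small in terms of $\lambda$ and $K$. These copies form a packing in $E$. Lemma~\ref{lem:count} gives $\pi\rho^2\le\lambda^2|E|/J_K$. We divide by $\rho^2$, and let first $\eta\to0$ and then $\lambda\to1$ to obtain the claim.

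\step{Step 3: Orientation and multiplicity.}
Let $U\Subset\Omega$ be open with $|\partial U|=0$. By \eqref{CN} and \eqref{degree}, $\deg(u_\eps,U,\cdot)$ takes only the values $0$ and $1$ almost everywhere, and hence wherever it is defined. By uniform convergence, the same holds for $u$. If $x_0$ is as in Step~2 and $U$ is a small ball around $x_0$, then $\deg(u,U,u(x_0))=\sgn\det\nabla u(x_0)$. Thus $\det\nabla u\ge J_K$ a.e. Applying \eqref{degree} to $u$ and exhausting $\Omega$, we conclude that almost every point has at most one preimage in $\Omega$.

\step{Step 4: Injectivity.}
By Step~3, it suffices to show that $u$ is an open map. Let $x_0=(x_0',t_0)\in\Omega$ be arbitrary and assume \eqref{normalize}. For $(x',z)$ near $(x_0',0)$, define
\[
t(x',z)=\frac{z-d_3(x')}{\Sigma_3(x')},\qquad h_z(x')=d'(x')+t(x',z)\Sigma'(x').
\]
Then $t(x_0',0)=t_0$ and $u(x',t(x',z))=(h_z(x'),z)$. Near $x_0'$, the map $h_0$ is of class $W^{1,p}$, and
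\[
\det\nabla h_0(x')=\frac{\det\nabla u(x',t(x',0))}{\Sigma_3(x')}\ge J_K\quad\text{a.e.}
\]
So its distortion $|\nabla h_0|^2/\det\nabla h_0$ is integrable. By the theorem of Iwaniec \& \v{S}ver\'ak \cite{IwS93}, a planar $W^{1,2}$-map with positive Jacobian and integrable distortion is a homeomorphism followed by a holomorphic function. Hence there are arbitrarily small disks $B$ around $x_0'$ with $0\notin h_0(\partial B)$ and $\deg(h_0,B,0)\ne0$. Then $\deg(h_z,B,\xi)\neq0$ for all small $|z|$ and $|\xi|$. It follows that $u$ maps each neighborhood of $x_0$ onto a neighborhood of $u(x_0)$.
\end{proof}

\begin{remark}[Stiff elastic fibers]\label{rem:stiff}
The conclusion persists for weak $W^{1,p}$-limits of maps that satisfy \eqref{CN} and, as in \cite[Proposition~3.4]{EKR22},
\[
\int_{\eYrig\cap\Omega}\dist^p(\nabla u_\eps,\SO(3))\dd x\le C\eps^\beta\quad\text{with }\beta>2p .
\]
That proposition replaces Step~1, and Steps~3 and~4 do not use the fibers. For Step~2, fix $\mu>1$ and a smooth star body $D\subset K$ with $\mu^{-1}K\subset\inn D$. Let $F_k=\eps\iota_\eps^k(D)\times(0,L)$ for the cells in $\omega$. Apply the rigidity estimate of \cite{FJM02}, in its $L^p$-form, and Morrey's inequality on overlapping pieces of $F_k$ of length of order $\eps$. Summing the errors along the fiber gives a motion $m_k$ with
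\[
\sup_{F_k}|u_\eps-m_k|^p\le C\eps^{-p-2}\int_{F_k}\dist^p(\nabla u_\eps,\SO(3))\dd x .
\]
As $\beta>2p$, we have $\sup_{F_k}|u_\eps-m_k|=o(\eps)$ uniformly over all but $o(\eps^{-2})$ indices. For these, \eqref{brouwer} shows that $u_\eps(F_k)$ contains $m_k\big(\eps\iota_\eps^k(\mu^{-1}K)\times(\eps,L-\eps)\big)$. Step~2 applies to these rigid cylinders, and we let $\mu\to1$.
\end{remark}

\section{Proof of sufficiency in Theorems~\ref{theo:main} and~\ref{theo:incompressible}}\label{sec:sufficiency}

We start with the lemma that explains why only the determinant matters. The area of the parallelogram in it is clearly the largest possible.

\begin{lemma}[Sliding parallelograms]\label{lem:tiles}
Let $A_t=(1-t)A_0+tA_1\in\R^{2\times2}$ have positive determinant for all $t\in[0,1]$. Then there are a lattice $\Gamma\subset\R^2$ of covolume one and a parallelogram $P$ with $|P|=\min_{t\in[0,1]}\det A_t$ such that $(P+A_t\gamma)_{\gamma\in\Gamma}$ is a packing for every $t\in[0,1]$.
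\end{lemma}

\begin{proof}
Let the minimum be attained at $t_0$. Write $A=A_{t_0}$ and $A_t=(\Id+sM)A$ with $s=t-t_0$. With $\tau=\Tr M$ and $\Delta=\det M$, minimality and the first-order condition at $t_0$ give
\begin{equation}\label{minimal}
s\tau+s^2\Delta\ge0\quad\text{and}\quad s\tau\ge0\qquad\text{for all }s\in[-t_0,1-t_0].
\end{equation}
If $M$ is a multiple of the identity, take $\Gamma=\Z^2$ and $P=A[0,1]^2$. Otherwise, $M$ is similar to its companion matrix, so there is $G$ with $|\det G|=\det A$ and
\[
G^{-1}MG=\tilde M:=\begin{pmatrix}0&-\Delta\\1&\tau\end{pmatrix}.
\]
It suffices to find a lattice $\tilde\Gamma$ of covolume one such that $(\Id+s\tilde M)\gamma$ has a component of modulus at least $1$ for all $\gamma\in\tilde\Gamma\setminus\{0\}$ and all $s\in[-t_0,1-t_0]$. Indeed, $P=G[0,1]^2$ and $\Gamma=A^{-1}G\tilde\Gamma$ are then as claimed. Below, $(i,j)\in\Z^2\setminus\{0\}$.

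If $\Delta\ge0$, take $\tilde\Gamma=\Z^2$. We have
\[
(\Id+s\tilde M)(i,j)=\big(i-s\Delta j,\ si+(1+s\tau)j\big).
\]
If $i\ne0$ and $sij\le0$, the first component has modulus at least $|i|$. Otherwise $j\neq0$ and $sij\ge0$, and by \eqref{minimal} the second has modulus at least $|j|$.

If $\Delta<0$, then $\det A_t$ is strictly concave in $t$, so $t_0\in\{0,1\}$. Reversing the path if necessary, we may assume from the outset that $t_0=0$. Then $s\in[0,1]$, and $\tau+\Delta\ge0$ by \eqref{minimal}. Take $\tilde\Gamma=\{(i+\Delta j,j):i,j\in\Z\}$. We have
\[
(\Id+s\tilde M)(i+\Delta j,j)=\big(i+(1-s)\Delta j,\ si+(1+s(\tau+\Delta))j\big).
\]
If $i\neq0$ and $ij\le0$, the first component has modulus at least $|i|$. Otherwise $j\ne0$ and $ij\ge0$, and the second has modulus at least $|j|$.
\end{proof}

Next, we pass from linear maps to bi-Lipschitz maps. It is essential for \eqref{strains} that the number $N$ below does not depend on the map.

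\begin{lemma}[Collision-free packings]\label{lem:flight}
Let $D$ be a star body, $\Lambda\ge1$ and $c>J_D$. There is $N\in\N$ with the following property. Let $Q=[0,N]^2$, let $I$ be a compact interval, and suppose that for each $t\in I$ the map $h_t=a+tb:Q\to\R^2$ is $\Lambda$-bi-Lipschitz with $\det\nabla h_t\ge c$ a.e. Then there are motions $\jmath_k$ and vectors $b_k\in\R^2$, $k=1,\dots,N^2$, such that the sets $\jmath_k(D)+tb_k$ form a packing in $h_t(Q)$ for every $t\in I$.
\end{lemma}

\begin{proof}
We may assume $I=[0,1]$ and, subtracting an affine function of $t$, that $h_t(0)=0$. Suppose that there is a counterexample for every $N$, and rescale it by $1/N$ in domain and target to maps $h_t^N$ on $[0,1]^2$. Along a subsequence, $h_t^N\to h_t$ uniformly in both variables. The limit is affine in $t$ and $\Lambda$-bi-Lipschitz. By the weak continuity of the determinant, at a.e.~$y\in(0,1)^2$ all $h_t$ are differentiable with $\det\nabla h_t(y)\ge c$.

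Fix $\eta\in(0,\frac12)$ with $(1-\eta)(1-2\eta)^2c>J_D$. By Vitali's theorem, there are finitely many disjoint closed disks $B_i\subset(0,1)^2$ of total area at least $1-\eta$, centered at such points $y_i$ and with radii $r_i$, for which
\[
|h_t(y_i+\xi)-h_t(y_i)-A_t^i\xi|<\eta r_i/\Lambda\quad\text{for }|\xi|\le r_i,\ t\in[0,1],\qquad A_t^i:=\nabla h_t(y_i).
\]
For large $N$, this remains true with $h_t^N(y_i+\xi)$ in place of $h_t(y_i+\xi)$. The operator norm of $(A_t^i)^{-1}$ is at most $\Lambda$, so \eqref{brouwer} yields
\[
E_t^i:=h_t(y_i)+A_t^i\,\overline{B(0,(1-\eta)r_i)}\subset h_t^N(B_i).
\]
In particular, for each $t$ these ellipses are disjoint.

Let $\Gamma_i$ and $P_i$ be given by Lemma~\ref{lem:tiles} for the path $A_t^i$. With $\kappa=N^{-1/2}$, consider the parallelograms
\[
h_t(y_i)+\kappa(P_i+A_t^i\gamma),\qquad\gamma\in\Gamma_i,\quad\kappa|\gamma|\le(1-2\eta)r_i .
\]
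Each of them translates with constant velocity. For large $N$ and all $t$, they form a packing in $E_t^i$. Their number is $(1+o(1))(1-2\eta)^2|B_i|\kappa^{-2}$. As $\kappa N\to\infty$, Lemma~\ref{lem:count} allows us to pack at least $(1-o(1))c\kappa^2N^2/J_D$ copies of $N^{-1}D$ into each, and we let these move with their parallelogram. The total number of copies is at least
\[
(1-o(1))(1-\eta)(1-2\eta)^2cN^2/J_D,
\]
which exceeds $N^2$ for large $N$. Scaling back gives a contradiction.
\end{proof}

The following proposition is the core of the construction. It makes a ruled map rigid on the fibers of one thin tube and leaves it unchanged on the walls of the tube.

\begin{proposition}[Construction in one tube]\label{prop:tube}
Let $\Lambda\ge1$ and $c>J_K$. There are $N\in\N$ and $C,\eps_0>0$, depending only on $\Lambda,c,K,\alpha,L$, such that the following holds for $\eps<\eps_0$. Let $S$ be a square made of $N^2$ cells, and let
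\[
u:(S+B(0,\sqrt\eps))\times(-\sqrt\eps,L+\sqrt\eps)\to\R^3
\]
be ruled, injective and $\Lambda$-Lipschitz, with $\det\nabla u\ge c$ a.e. Then there is an injective Lipschitz map $v:S\times[0,L]\to\R^3$ such that:
\begin{itemize}
\item[$i)$] $v$ is a motion on each of the $N^2$ fibers over $S$;
\item[$ii)$] $v=u$ on $\partial S\times[0,L]$, and $v(\inn S\times[0,L])\subset u\big(\inn S\times(-\sqrt\eps,L+\sqrt\eps)\big)$;
\item[$iii)$] $\det\nabla v>0$ and $|\nabla v|+|(\nabla v)^{-1}|\le C$ a.e., and $|v-u|\le C\eps$;
\item[$iv)$] if $\det\nabla u=1$ a.e., then $\det\nabla v=1$ a.e.
\end{itemize}
\end{proposition}

\begin{proof}
We refer to the hypothesis in $iv)$ as the incompressible case. We may assume $S=\eps Q$ with $Q=[0,N]^2$, $d(0)=0$ and $\Sigma(0)=e_3$. Denote the cross-sections in $S$ by $\eps\iota_k(K)$, $k=1,\dots,N^2$. Fix $\lambda>1$, depending only on $c,K,\alpha$, such that $\lambda^4J_K<c$ and each $\iota_k(\lambda^2K)$ lies in its unit cell at distance at least $\alpha/2$ from the boundary.

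\step{Step 1: Horizontal sections.}
The Lipschitz constants of $d$ and $\Sigma$ are bounded in terms of $\Lambda$ and $L$. Let $I=[-\frac12\sqrt\eps,L+\frac12\sqrt\eps]$. For $y\in Q$ and $z\in I$, define $t(y,z)$ and $h_z(y)$ by
\begin{equation}\label{chart}
t(y,z)=\frac{z-d_3(\eps y)}{\Sigma_3(\eps y)},\qquad u(\eps y,t(y,z))=(\eps h_z(y),z).
\end{equation}
If $\eps$ is small in terms of $N$, then $\Sigma_3\ge\frac12$ on $S$ and $|t(y,z)-z|\le\frac14\sqrt\eps$, so \eqref{chart} makes sense. The map $h_z=a+zb$ is affine in $z$, and $h_z(0)=0$. Moreover, $|t(y,z)-t(\tilde y,z)|\le C(\Lambda,L)\,\eps|y-\tilde y|$. Together with \eqref{BLD}, this shows for small $\eps$ that $h_z$ is $\Lambda_1$-bi-Lipschitz, where $\Lambda_1\ge2$ depends on $\Lambda,c,L$ but not on $N$. By the chain rule, for a.e.~$y$ and all $z\in I$,
\begin{equation}\label{jach}
\det\nabla h_z(y)=\frac{\det\nabla u(\eps y,t(y,z))}{\Sigma_3(\eps y)}\ge c .
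\end{equation}

We now fix $N$ according to Lemma~\ref{lem:flight} for the data $\lambda^2K,\Lambda_1,c$. From here on, constants may depend on $N$. We obtain motions $\jmath_k$ and vectors $b_k$ such that the sets
\[
E_k(z)=\jmath_k(\lambda^2K)+zb_k
\]
form a packing in $h_z(Q)$ for each $z\in I$. Since $h_z(Q)\subset B(0,C)$ and $|I|\ge L$, we have $|b_k|+\norm{b}_{W^{1,\infty}(Q)}\le C$.

\step{Step 2: The section $z=0$.}
Let $\eta_0=\max\{1-\frac2\alpha\dist(\cdot,\partial Q),0\}$, and let $\eta_1$ be a fixed smooth function with integral one and support in $\{y\in Q:0<\dist(y,\partial Q)<\frac\alpha2\}$. Set
\[
f(y)=1+\eta_0(y)\Big(\frac1{\Sigma_3(\eps y)}-1\Big)+\gamma\,\eta_1(y),
\]
with $\gamma\in\R$ chosen such that $\int_Qf=\int_Q\Sigma_3(\eps y)^{-1}\dd y$. Then $\norm{f-1}_{W^{1,\infty}(Q)}\le C\eps$, and $f=1$ on each $\iota_k(\lambda^2K)$. In the incompressible case, $\int_Qf=|h_0(Q)|$ by \eqref{jach}. Lemma~\ref{lem:planar} with $D=\lambda K$ provides an orientation-preserving $C$-bi-Lipschitz map $g_0$ of $Q$ onto $h_0(Q)$ with $g_0=h_0$ on $\partial Q$ and $g_0\circ\iota_k=\jmath_k$ on $\lambda K$. In the incompressible case, we also require $\det\nabla g_0=f$.

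\step{Step 3: Transport to the other sections.}
The velocity $V(\xi,z)=b(h_z^{-1}(\xi))$ is bounded and Lipschitz on $\{(\xi,z):z\in I,\ \xi\in h_z(Q)\}$, with constant $C$. Extend it to $\R^2\times I$ with such bounds. Fix $\hat\zeta\in C_c^\infty(\inn(\lambda^2K))$ with $\hat\zeta=1$ near $\lambda K$, and let $\hat\zeta_k(\xi,z)=\hat\zeta(\jmath_k^{-1}(\xi-zb_k))$. In general, we put
\[
\tilde V=V+\sum_k\hat\zeta_k\,(b_k-V).
\]
In the incompressible case, \eqref{jach} gives $(\Div V)(h_z(y),z)=\partial_z\log\det\nabla h_z(y)=0$. Hence $b_k-V(\cdot,z)=\nabla^\perp\phi_k(\cdot,z)$ in the star-shaped set $\inn E_k(z)$, where we normalize $\phi_k$ to vanish at $\jmath_k(0)+zb_k$. In this case we put instead
\[
\tilde V=V+\sum_k\nabla^\perp(\hat\zeta_k\phi_k),
\]
which is divergence-free in $\inn h_z(Q)$.

In both cases, $\tilde V$ is continuous, bounded by $C$, and $C$-Lipschitz in $\xi$. It equals $b_k$ on $\jmath_k(\lambda K)+zb_k$ and $V$ on $h_z(\partial Q)$. Let $\Phi_z$ be its flow with $\Phi_0=\id$, and set $g_z=\Phi_z\circ g_0$. By Gronwall's inequality, $g_z$ is $C$-bi-Lipschitz. Uniqueness of integral curves gives $g_z=h_z$ on $\partial Q$, and therefore $g_z(\inn Q)=h_z(\inn Q)$. It also gives
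\begin{equation}\label{onfiber}
g_z(y)=g_0(y_k)+O_k(y-y_k)+zb_k\quad\text{for }y\in\iota_k(\lambda K),
\end{equation}
where $y_k=\iota_k(0)$ and $O_k\in\SO(2)$. In the incompressible case, $\det\nabla g_z=f$ by Liouville's formula. Altogether,
\[
G:S\times I\to\R^3,\qquad G(\eps y,z)=(\eps g_z(y),z),
\]
is orientation-preserving and $C$-bi-Lipschitz.

\step{Step 4: Tilting the fibers.}
On each fiber, $G$ is a motion followed by a shear of order $\eps$. We remove this shear by a change of variables. Let $s_k=(1+\eps^2|b_k|^2)^{-1/2}$, and choose $R_k\in\SO(3)$ with $R_ke_3=s_k(\eps b_k,1)$ and $|R_k-\operatorname{diag}(O_k,1)|\le C\eps$. Define linear maps $M_k:\R^2\to\R^2$ and $\ell_k:\R^2\to\R$ by
\begin{equation}\label{tilt}
R_k(\xi,0)=(O_kM_k\xi,0)+\ell_k(\xi)\,(\eps b_k,1),\qquad\xi\in\R^2 .
\end{equation}
Then $|M_k-\Id|+|\ell_k|\le C\eps$, and $s_k\det M_k=\det R_k=1$.

Fix $\zeta\in C_c^\infty(\inn(\lambda K))$ with $\zeta=1$ near $K$, let $\zeta_k=\zeta\circ\iota_k^{-1}$, and define on $Q$
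\begin{align*}
\psi(y)&=y+\sum_k\zeta_k(y)(M_k-\Id)(y-y_k),\\
z_0(y)&=d_3(\eps y)+\sum_k\zeta_k(y)\big(\eps\,\ell_k(y-y_k)-d_3(\eps y)\big),\qquad
z_1(y)=\frac1{f(y)\det\nabla\psi(y)} .
\end{align*}
We have $\norm{\psi-\id}_{C^2}+\norm{z_0}_{W^{1,\infty}}+\norm{z_1-1}_{W^{1,\infty}}\le C\eps$. For small $\eps$, $\psi$ is thus a diffeomorphism of $Q$ that preserves each $\iota_k(\lambda K)$ and is the identity elsewhere. In particular, $f\circ\psi=f$. The map
\[
H(\eps y,x_3)=\big(\eps\psi(y),\ z_0(y)+x_3z_1(y)\big)
\]
sends $S\times[0,L]$ into $S\times I$, is $C$-bi-Lipschitz, and has Jacobian $1/f(y)$. We set $v=G\circ H$.

Let $y=y_k+\xi\in\iota_k(K)$. Then $\psi(y)=y_k+M_k\xi$, $z_0(y)=\eps\ell_k(\xi)$ and $z_1(y)=s_k$. By \eqref{onfiber} and \eqref{tilt},
\begin{align*}
v(\eps y,x_3)&=(\eps g_0(y_k),0)+\eps(O_kM_k\xi,0)+(\eps\ell_k(\xi)+x_3s_k)(\eps b_k,1)\\
&=(\eps g_0(y_k),0)+R_k(\eps\xi,x_3),
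\end{align*}
which is $i)$. On $\partial Q$, we have $\psi=\id$, $z_0=d_3(\eps\,\cdot)$, $z_1=\Sigma_3(\eps\,\cdot)$ and $g_z=h_z$, so $v=u$ on the walls by \eqref{chart}. The inclusion in $ii)$ follows from $g_z(\inn Q)=h_z(\inn Q)$. The gradient bounds in $iii)$ hold for $G$ and $H$, hence for $v$, and together with the values on the walls they give $|v-u|\le C\eps$. In the incompressible case, $\det\nabla v=(f\circ\psi)/f=1$.
\end{proof}

\begin{proposition}[Approximation of Lipschitz maps]\label{prop:lipschitz}
Let $u\in W^{1,\infty}(\Omega;\R^3)$ be ruled and injective in $\Omega$, with $\det\nabla u\ge c>J_K$ a.e. Then there are $u_\eps\in\Ap$ that are injective on $\overline\Omega$, satisfy \eqref{strains}, and converge uniformly to $u$. If $\det\nabla u=1$ a.e., then one can achieve $\det\nabla u_\eps=1$ a.e.
\end{proposition}

\begin{proof}
It is enough to consider small $\eps$. Let $u^s$ be as in Lemma~\ref{lem:room} with $s=2\sqrt\eps$, and take $N$ from Proposition~\ref{prop:tube} for $c$ and a common Lipschitz constant of these maps. Tile the plane by squares $S$ of $N^2$ cells. The proposition applies to $u^s$ over each square that meets $\overline\omega$. The resulting maps agree with $u^s$ on all walls, so they join to a Lipschitz map $u_\eps$ on $\overline\Omega$. By $ii)$ and the injectivity of $u^s$, the images of different open tubes are disjoint from each other and from the image of the walls. Hence $u_\eps$ is injective, and \eqref{CN} follows from $iii)$ and the area formula. The other claims follow from $i)$, $iii)$ and $iv)$.
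\end{proof}

For Sobolev maps, we first replace $u$ by smooth ruled maps on tubes that fill most of the body. Then we move all fibers into these tubes.

\begin{proposition}[Approximation of Sobolev maps]\label{prop:sobolev}
Let $u\in W^{1,p}(\Omega;\R^3)$ be ruled and injective in $\Omega$, with $\det\nabla u\ge J_K$ a.e. Then $u$ is the uniform limit of injective Lipschitz maps $u_\eps\in\Ap$.
\end{proposition}

\begin{proof}
\textit{Step 1: Reduction.}
By a diagonal argument, we may replace $u$ by uniformly close maps. For $\mu>1$, the map $x\mapsto\mu u(x',x_3/\mu)$ is ruled and injective, and its Jacobian is at least $\mu^2J_K$. In view of this and Lemma~\ref{lem:room}, we may assume that $u$ is ruled, injective and of class $W^{1,p}$ on $\Omega_{4s}$ for some $s>0$, with $\det\nabla u\ge c>J_K$ and a modulus of continuity $\varpi$. It suffices to find, for each small $\eta>0$, injective Lipschitz maps $u_\eps\in\Ap$ with
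\begin{equation}\label{goal}
\limsup_{\eps\to0}\norm{u_\eps-u}_{L^\infty(\Omega)}\le\eta+\varpi(3\eta).
\end{equation}
Fix $c'\in(J_K,c)$ and $\lambda>1$ such that $\lambda^2J_K<c'$ and \eqref{cells} holds for $\lambda K$ with $\alpha/2$ in place of $\alpha$. Fix also $\sigma\in(\lambda^{-1},1)$. Let $U_1,\dots,U_n$ be the half-open squares of the grid $\eta\Z^2$ whose closures meet $\overline\omega$, where $\eta<\min\{s,1\}$.

\step{Step 2: Smooth ruled pieces.}
Let $\gamma$ be given by Lemma~\ref{lem:topology}\,$ii)$ for $\eta$ and
\[
Z=B(0,1)\times(-2s,L+2s),\qquad Z_0=\overline{B(0,\sigma)}\times[-s,L+s].
\]
Consider a point $x_0'$ at which $d,\Sigma$ are differentiable and $\det\nabla u(x_0',\cdot)\ge c$. Let $\bar d$ and $\bar\Sigma$ be their first-order Taylor polynomials at $x_0'$, and set $\bar u=\bar d+x_3\bar\Sigma/|\bar\Sigma|$. This smooth ruled map agrees with $u$ to first order along the segment $\{x_0'\}\times[-3s,L+3s]$, on which it is injective. It is therefore a diffeomorphism on a neighborhood of this segment, with $\det\nabla\bar u\ge c'$. Put $T_r(y,x_3)=(x_0'+ry,x_3)$. Since $|u-\bar u|=o(r)$ on $T_r(Z)$,
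\begin{equation}\label{blowup}
\sup_Z|T_r^{-1}\circ\bar u^{-1}\circ u\circ T_r-\id|<\gamma/2\quad\text{for all small }r .
\end{equation}

By Vitali's theorem, we can choose finitely many disjoint disks $B(x_i',r_i)$ of this kind, each compactly contained in the interior of some $U_j$, such that the smaller disks $B_i=B(x_i',\sigma r_i)$ satisfy
\begin{equation}\label{fraction}
\sum_{i:\,B_i\subset U_j}|B_i|>\lambda^{-2}\eta^2\quad\text{for every }j .
\end{equation}
Denote the associated maps by $\bar u_i$. By Lemma~\ref{lem:topology}\,$i)$, there is a locally bi-Lipschitz embedding $w_0$ of $\Omega_{4s}$ with $|w_0-u|<\eta$ that is so close to $u$ that \eqref{blowup} holds in each of the finitely many tubes with $w_0$ and $\gamma$ in place of $u$ and $\gamma/2$. Use \eqref{Psi} in each tube and scale back. This gives a locally bi-Lipschitz homeomorphism $\Psi$ of $\Omega_{4s}$ with $|\Psi-\id|<\eta$ such that
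\[
w:=w_0\circ\Psi=\bar u_i\quad\text{on }B_i\times[-s,L+s]\text{ for all }i .
\]
As $\Omega_{4s}$ is connected, the embedding $w$ preserves orientation.

\step{Step 3: Relocating the fibers.}
Consider an auxiliary periodic array of fibers with mesh $\eps'=\eps/\lambda$, shape $\lambda K$ and margin $\alpha/2$. Its cross-sections are copies of $\eps K$. Since $J_{\lambda K}<c'$, Proposition~\ref{prop:tube} applies to this array and the finitely many maps $\bar u_i$, with a common $N$. Tile the plane by squares of $N^2$ auxiliary cells, and apply the proposition over each square whose $\sqrt{\eps'}$-neighborhood lies in some $B_i$. Keeping $w$ elsewhere, we obtain, as in Proposition~\ref{prop:lipschitz}, an injective, locally Lipschitz map $w_\eps$ on $(\omega+B(0,4s))\times[0,L]$ with positive Jacobian and $|w_\eps-w|\le C\eps$. It is a motion on $(1+o(1))\lambda^2|B_i|\eps^{-2}$ auxiliary fibers over each $B_i$.

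Let $U_j^\eps$ be the rectangle formed by the original cells whose lower left corner lies in $U_j$. For small $\eps$, these rectangles cover $\overline\omega$, and $U_j^\eps$ contains all $B_i\subset U_j$. It carries $(1+o(1))\eta^2\eps^{-2}$ original cross-sections. By \eqref{fraction}, this is less than the number of auxiliary fibers over $U_j^\eps$ on which $w_\eps$ is a motion. Lemma~\ref{lem:planar} with $h=\id$ and $D=\eps K$ therefore gives an orientation-preserving bi-Lipschitz self-map $\psi_\eps$ of each $U_j^\eps$ that fixes the boundary and carries every original cross-section by a motion onto the cross-section of one of these fibers. No uniformity of the constants is needed here.

The map $u_\eps(x)=w_\eps(\psi_\eps(x'),x_3)$ is injective and Lipschitz and belongs to $\Ap$. Since $|\psi_\eps-\id|\le2\eta$, it satisfies \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:main} and~\ref{theo:incompressible}]
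Proposition~\ref{prop:necessity} shows that $(a)$ implies $(b)$, and Proposition~\ref{prop:sobolev} gives the converse. The last part of Theorem~\ref{theo:main} is Proposition~\ref{prop:lipschitz}. In Theorem~\ref{theo:incompressible}, the conditions are necessary by Proposition~\ref{prop:necessity} and the weak continuity of the determinant. They are sufficient by Proposition~\ref{prop:lipschitz} with $c=1$, which is admissible by \eqref{JK1}.
\end{proof}

\section{Examples of effective deformations}\label{sec:examples}

We first show that a composite under high pressure reaches the density of the best packing of its fibers, whatever the matrix material and the initial arrangement.

\begin{corollary}[Volume under high pressure]\label{cor:pressure}
Let $E_\eps$ be as in \eqref{energy}. For $P>0$, let $u_{\eps,P}\in\Ap$ minimize $u\mapsto E_\eps(u)+P|u(\Omega)|$ up to an error of at most $1$. Then
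\[
\lim_{P\to\infty}\limsup_{\eps\to0}\left|\frac{|u_{\eps,P}(\Omega)|}{|\Omega|}-\frac{|K|}{\delta(K)}\right|=0 .
\]
\end{corollary}

\begin{proof}
On $\Ap$ we have $|u(\Omega)|=\int_\Omega\det\nabla u$, and this integral is weakly continuous in $W^{1,p}$. For $\lambda>\sqrt{J_K}$, compare with the sequence that Proposition~\ref{prop:lipschitz} provides for $x\mapsto(\lambda x',x_3)$. This gives
\[
\limsup_{\eps\to0}\big(E_\eps(u_{\eps,P})+P|u_{\eps,P}(\Omega)|\big)\le C_\lambda+P\lambda^2|\Omega| .
\]
Dividing by $P$ and letting $P\to\infty$ and $\lambda^2\to J_K$ yields the upper bound. For fixed $P$, the same estimate shows that $(u_{\eps,P})_\eps$ is bounded in $W^{1,p}$ up to translations. Hence $\liminf_{\eps\to0}|u_{\eps,P}(\Omega)|\ge J_K|\Omega|$ by Theorem~\ref{theo:main}.
\end{proof}

\begin{example}[Homogeneous strain]
The map $u(x)=Fx$ is a uniform limit of admissible deformations if and only if $|Fe_3|=1$ and $\det F\ge J_K$. In particular, $F=\operatorname{diag}(\lambda,\lambda^{-1},1)$ is attained with bounded strains and an incompressible matrix for every $\lambda>0$. If a square array of circular fibers with $K=\overline{B(0,r)}$ followed this map affinely, neighbors would overlap as soon as $\lambda>1/(2r)$.
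\end{example}

\begin{example}[Bending]
Let $\omega=(0,l)^2$ and $R>\max\{L,l/2\pi\}$. The map
\[
u(x)=\Big((R-x_3)\sin\frac{x_1}R,\ x_2,\ R-(R-x_3)\cos\frac{x_1}R\Big)
\]
bends a slab whose fibers run through the thickness, and $\det\nabla u=1-x_3/R$. It is a uniform limit of admissible deformations exactly when $R\ge L/(1-J_K)$. It is attained with bounded strains if this inequality is strict.
\end{example}

\begin{example}[Twisting a compressed body]
For $\lambda>0$ and $\gamma\neq0$, let
\[
u(x)=\big(\lambda x_1,\ \lambda x_2\cos(\gamma x_1)-x_3\sin(\gamma x_1),\ \lambda x_2\sin(\gamma x_1)+x_3\cos(\gamma x_1)\big).
\]
This is a compressed version of the twist in \cite[Section~5]{EKR22}. It is injective, with $\det\nabla u=\lambda^2$ and $\nabla'\Sigma\ne0$. Let $K$ be a disk. By Theorems~\ref{theo:main} and~\ref{theo:jamming}, $u$ is a uniform limit of maps in $\Ap$ if and only if $\lambda^2\ge J_K$, and it is a weak $W^{1,p}$-limit if and only if $\lambda^2>J_K$. So, in contrast to \cite{EKR22}, the set of weak limits is not closed, even under smooth convergence.
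\end{example}

\section{Jamming of circular fibers}\label{sec:jamming}

In this section, $K=\overline{B(0,r)}$, so that $J_K=2\sqrt3r^2$. For points $a_k\in\R^2$ with mutual distances at least $2r$, let $V_k$ be the intersection of the Voronoi cell of $a_k$ with $B(a_k,2r/\sqrt3)$. We recall the local form of Thue's theorem, see \cite{Fej53}, together with its short proof.

\begin{lemma}\label{lem:thue}
We have $|V_k|\ge J_K$. Equality holds only if six of the points are at distance $2r$ from $a_k$.
\end{lemma}

\begin{proof}
Each bisector cuts off from $B(a_k,2r/\sqrt3)$ a cap with central angle $\varphi\le\pi/3$. These caps do not overlap, because no open disk of radius $2r/\sqrt3$ contains three of the points. So the angles add up to at most $2\pi$. The area of a cap is proportional to $\varphi-\sin\varphi$, which is strictly convex and vanishes at $0$. The removed area is thus maximal exactly for six caps with $\varphi=\pi/3$, in which case $V_k$ is a regular hexagon with inradius $r$.
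\end{proof}

A nearly optimal packing that can move both forward and backward in time has to move almost rigidly.

\begin{lemma}\label{lem:rigid}
Given $\bar z,R,\eta>0$, there is $\gamma>0$ with the following property. Suppose that finitely many pairs $(a_l,b_l)\in\R^2\times\R^2$ satisfy
\begin{equation}\label{nocollision}
|a_l-a_m+z(b_l-b_m)|\ge2r\quad\text{for }l\ne m\text{ and }|z|\le\bar z .
\end{equation}
Let $k$ be an index such that $|V_l|\le J_K+\gamma$ whenever $|a_l-a_k|\le1/\gamma$. Then there is a skew-symmetric matrix $\Theta$ with
\[
|b_l-b_k-\Theta(a_l-a_k)|\le\eta(1+|\Theta|)\quad\text{whenever }|a_l-a_k|\le R .
\]
\end{lemma}

\begin{proof}
Otherwise, there is a sequence of counterexamples with $\gamma\to0$ and $a_k=b_k=0$. Along a subsequence, the sets $\{a_l\}$ converge locally to a set in which all truncated cells have area $J_K$. By Lemma~\ref{lem:thue}, this set is a triangular lattice of spacing $2r$. Choose a regular hexagon that consists of lattice triangles and contains $B(0,R+1)$, and let $\hat a_l$, $l\in\mathcal L$, be the lattice points in it. After relabeling, $a_l\to\hat a_l$ for $l\in\mathcal L$, and these indices eventually include all $l$ with $|a_l|\le R$.

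Let $\mu=1+\max_{l\in\mathcal L}|b_l|$. Along a further subsequence, $b_l/\mu\to\hat b_l$ for $l\in\mathcal L$. Since $\mu\ge1$, the pairs $(\hat a_l,\hat b_l)$ satisfy \eqref{nocollision}. For each lattice edge, equality holds at $z=0$, and so $(\hat a_l-\hat a_m)\cdot(\hat b_l-\hat b_m)=0$. Therefore the affine interpolation of $\hat a_l\mapsto\hat b_l$ has a skew-symmetric gradient on each triangle. Two skew-symmetric $2\times2$ matrices that agree on a nonzero vector are equal, so $\hat b_l=\hat\Theta\hat a_l$ with a single skew-symmetric $\hat\Theta$. For $\Theta=\mu\hat\Theta$ we get $\max_{l\in\mathcal L}|b_l-\Theta a_l|=o(\mu)$. This implies $\mu\le C(1+|\Theta|)$, so the conclusion holds eventually, which is a contradiction.
\end{proof}

Neighbors in the deformed body need not be neighbors in the reference configuration, and the orientation of the packing may vary from place to place. To pass to the limit, we express Lemma~\ref{lem:rigid} through a null Lagrangian.

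\begin{proof}[Proof of Theorem~\ref{theo:jamming}]
\textit{Step 1: Blow-up.}
Along a subsequence, the measures $\nu_\eps=\big(\int_0^L|\nabla u_\eps|^p\dd x_3\big)\dd x'$ converge weakly-$*$ to a finite measure $\nu$. At almost every $x_0'\in\omega$, the maps $d,\Sigma$ are differentiable and $\limsup_{\rho\to0}\rho^{-2}\nu(B(x_0',\rho))<\infty$. Fix such a point, and let $x_0=(x_0',t_0)\in\Omega$ satisfy $\det\nabla u(x_0)=J_K$. Assume \eqref{normalize}, and put
\[
A=\nabla'u'(x_0),\qquad B=\nabla'\Sigma'(x_0'),\qquad\text{so that }\det A=J_K .
\]
By a diagonal argument, choose $\rho\to0$ and $\eps\to0$ such that $n=\lfloor\rho/\eps\rfloor\to\infty$, $\norm{u_\eps-u}_{L^\infty}=o(\rho)$ and $\nu_\eps(B(x_0',3\rho))\le C\rho^2$. Shift the labels so that $x_0'$ lies in cell $0$, and consider the fibers with $k\in\{0,\dots,n\}^2$.

The deformed axis of fiber $k$ is an affine curve $x_3\mapsto d_k+x_3\sigma_k$. It equals the mean of $u_\eps(\cdot,x_3)$ over the cross-section. For adjacent cells $k\sim l$ with union $Y_{kl}$, we apply Poincar\'e's inequality on $Y_{kl}$ and integrate in $x_3$. Similarly to \cite[Lemma~3.1]{EKR22}, this gives
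\[
|d_k-d_l|^p+|\sigma_k-\sigma_l|^p\le C\eps^{p-2}\nu_\eps(Y_{kl}).
\]
Reparametrize the axes by height as $z\mapsto(\eps(a_k+zb_k),z)$. Then $(\eps a_k,\eps b_k)$ is a smooth function of $(d_k,\sigma_k)$ near $(d(x_0'),e_3)$. By the differentiability of $d$ and $\Sigma$ at $x_0'$ and the last estimate,
\begin{equation}\label{discrete}
\max_k\big(|a_k-Ak|+|b_k-Bk|\big)=o(n),\qquad\sum_{k\sim l}\big(|a_k-a_l|^p+|b_k-b_l|^p\big)\le Cn^2 .
\end{equation}
For $|z|\le\bar z:=\frac12\min\{t_0,L-t_0\}$, the ball of radius $\eps r$ around the axis point at height $z$ lies in the deformed fiber. Hence \eqref{nocollision} holds.

\step{Step 2: Most fibers move almost rigidly.}
The $(n+1)^2$ sets $V_k$ do not overlap, and by \eqref{discrete} they lie in a set of area $(J_K+o(1))n^2$. By Lemma~\ref{lem:thue}, for each $\gamma>0$ only $o(n^2)$ of them have area greater than $J_K+\gamma$. The points $a_k$ are $2r$-separated. So, for fixed $R>0$ and $\eta\in(0,r)$, the conclusion of Lemma~\ref{lem:rigid} holds for all but $o(n^2)$ indices $k$.

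Divide each unit square in $[0,n]^2$ into two right triangles, and let $a,b$ be the piecewise affine interpolations of $a_k,b_k$. Consider a triangle on which $|\nabla a|+|\nabla b|\le R$ and whose right angle is at such an index. There,
\[
|\partial_ib-\Theta\,\partial_ia|\le\eta(1+|\Theta|),\qquad i=1,2 .
\]
Since $|\Theta\,\partial_1a|\ge\sqrt2r|\Theta|$ and $\eta<r$, we have $|\Theta|\le C(R)$. As $\Theta\nabla a\adj\nabla a=(\det\nabla a)\,\Theta$ is skew-symmetric, it follows that
\[
|\sym(\nabla b\adj\nabla a)|\le C(R)\,\eta .
\]
By \eqref{discrete}, the remaining triangles make up a fraction of at most $CR^{-p}+o(1)$.

\step{Step 3: Passage to the limit.}
On $(0,1)^2$, let $a^n(y)=a(ny)/n$ and $b^n(y)=b(ny)/n$. By \eqref{discrete}, these maps converge weakly in $W^{1,p}$ to $y\mapsto Ay$ and $y\mapsto By$. By Step~2, $\sym(\nabla b^n\adj\nabla a^n)\to0$ in measure. This sequence is bounded in $L^{p/2}$, so it converges to zero in $L^1$. The entries of $\nabla b^n\adj\nabla a^n$ are $2\times2$ minors of $\nabla(a^n,b^n)$, up to sign, and are therefore weakly continuous. We conclude that $BA^{-1}$ is skew-symmetric, and so is $A^TB=A^T(BA^{-1})A$.

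Because $\partial_j\Sigma\cdot\Sigma=0$, we have $(A^TB)_{ij}=\partial_iu\cdot\partial_j\Sigma$ at $x_0$. Hence $\partial_3(\partial_iu\cdot\partial_ju)(x_0)=0$ for $i,j\in\{1,2\}$. The other entries of $\nabla u^T\nabla u$ are independent of $x_3$ for every ruled map. This proves the first assertion.

If $\det\nabla u(x_0',\cdot)=J_K$ at two different points of $(0,L)$, then the affine functions $\partial_3|\partial_iu(x_0',\cdot)|^2$ vanish identically. Their slopes are $2|\partial_i\Sigma(x_0')|^2$, so $\nabla'\Sigma(x_0')=0$. The second assertion now follows from Fubini's theorem.
\end{proof}

\end{document}
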